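\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of discrete Aronson-B\'enilan and Harnack estimates]{A short proof of the Aronson-B\'enilan and Harnack estimates on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Aronson-B\'enilan and Harnack estimates of Kr\"ass and Zacher for the porous medium equation on a graph. Both are obtained by integrating the derivative of the reciprocal of a monotone function. For the Harnack inequality, this replaces the minimisation over an intermediate time and the integral lemma used in earlier proofs, and it gives a sharper bound.
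\end{abstract}

\maketitle

\section{Introduction}

The Li-Yau inequality \cite{LY} bounds $-\Delta\log u$ by a multiple of $1/t$ for positive solutions of the heat equation under nonnegative Ricci curvature. For the porous medium equation (PME) $\partial_tu=\Delta u^m$ in $\R^n$ with $m>1$, Aronson and B\'enilan \cite{AB} proved a bound of the same kind for $-\Delta v$, where
\[
v=\frac{m}{m-1}\,u^{m-1}
\]
is the \emph{pressure}. Both bounds can be integrated along paths to give Harnack inequalities; for the PME see Auchmuty and Bao \cite{AUB}. On graphs, Li-Yau inequalities under curvature-dimension ($CD$) conditions were proved in \cite{BHL,DKZ,MUN,MUN2}, and the PME was treated by Kr\"ass and Zacher \cite{KZ}.

We use the setting of \cite{KZ}. Fix $m>1$, a countable set $X$ and a kernel $k:X\times X\to[0,\infty)$ such that each $k(x,\cdot)$ has finite support. The pairs $(x,y)$ with $k(x,y)>0$ are the edges of the graph, and
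\[
Lf(x)=\sum_{y\in X}k(x,y)\big(f(y)-f(x)\big).
\]
A positive solution of the discrete PME is a function $u:(0,\infty)\times X\to(0,\infty)$, of class $C^1$ in time, with
\begin{equation}\label{PME}
\partial_tu=Lu^m .
\end{equation}

The main result of \cite{KZ} has two parts. First, on a finite graph satisfying a condition called $CD_{m,\alpha}(0,d)$, every positive solution obeys an Aronson-B\'enilan estimate \cite[Theorem 5.1]{KZ}, which can be written as
\begin{equation}\label{introAB}
\partial_tv\ \ge\ (1-\alpha)\Psi(v)-\frac{\mu}{t}\,v,\qquad \mu=(m-1)d .
\end{equation}
Here $\Psi(v)$ is a discrete substitute for $|\nabla v|^2$. Second, if $\alpha<1$ and the graph is undirected and connected, then \eqref{introAB} implies the Harnack inequality \cite[Theorem 6.3]{KZ}
\[
t_1^\mu v(t_1,x_1)\le t_2^\mu v(t_2,x_2)+\frac{2\dist(x_1,x_2)^2\,\big(t_2^{\mu+1}-t_1^{\mu+1}\big)}{(1-\alpha)(\mu+1)\,k_{\min}\,(t_2-t_1)^2},\qquad 0<t_1<t_2,
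\]
where $\dist$ is the combinatorial distance and $k_{\min}$ the smallest edge weight. We prove both parts in full, with the same constants, as Theorems \ref{ThmAB} and \ref{ThmHarnack}. The proofs use only one-variable calculus.

The larger saving is in the Harnack inequality. Its proof in \cite{KZ} follows a scheme of Bauer, Horn, Lin, Lippner, Mangoubi and Yau \cite{BHL}. One crosses an edge at an intermediate time $s$, chooses $s$ to minimise an auxiliary functional, and bounds the minimum by a separate integral lemma, \cite[Lemma 5.3]{BHL} or a variant such as \cite[Lemma 5.3]{MUN}. The scheme is also used in \cite{DKZ,MUN2} and, more recently, in \cite{RP,GHH}. For the PME it requires two weighted versions of the lemma \cite[Lemma 6.4]{KZ} and a sign argument at the minimiser, and it is carried out once for $m\le2$ and once for $m>2$.

We use instead that $w=t^\mu v$ is nondecreasing in time. To bound $w(s_1,x)-w(s_2,y)$ for an edge $(x,y)$, we may therefore freeze one of the two terms and let the time vary in the other. The resulting function $h$ is monotone and satisfies a Riccati inequality $|h'|\ge ch^2$. Integrating $(1/h)'$ finishes the proof. The same integration, applied to a spatial maximum, gives the Aronson-B\'enilan estimate. Moreover, we regard $\Psi$ as a Taylor remainder of a power function. This makes the logarithmic calculus of \cite[Section 2]{KZ} and the convexity arguments of \cite[Lemmas 2.4(i) and 6.1]{KZ} unnecessary.

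Several ingredients are not new. The operator $\Psi$, the $CD$-condition, the statements of Lemmas \ref{LemPsi} and \ref{LemG}, the weight $t^\mu$ and the choice of an endpoint of the edge according to the sign of $m-2$ are from \cite{KZ}. Chaining along a path is as in \cite{BHL}. Comparison with a Riccati equation is classical: it underlies \cite{AB} and the maximum principle in \cite[Theorem 5.1]{KZ}, and it is implicit in the integral lemmas just mentioned. Differentiating a spatial maximum is a device of Hamilton \cite{Ham}. What we have not found in the literature is the direct Riccati inequality for the frozen difference $h$.

Section 2 treats the operator $\Psi$ and Section 3 the $CD$-condition. The Aronson-B\'enilan estimate is proved in Section 4 and the Harnack inequality in Section 5.

\section{The equation for the pressure}

Put $p=\frac m{m-1}$, so that $v=pu^{m-1}$, $(m-1)p=m$ and $(m-1)(p-1)=1$.

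\begin{definition}
For $a,b>0$ and $v:X\to(0,\infty)$ let
\[
\psi(a,b)=(m-1)\,a\Big(\frac{b^p-a^p}{p\,a^{p-1}}-(b-a)\Big),\qquad
\Psi(v)(x)=\sum_{y\in X}k(x,y)\,\psi\big(v(x),v(y)\big).
\]
\end{definition}

Multiplying out gives $\psi(a,b)=\frac{m-1}{m}a^2+\frac{(m-1)^2}{m}a^{2-p}b^p-(m-1)ab$. Thus $\Psi$ is the operator $\tilde\Psi^{(m)}_\Upsilon$ of \cite[Definition 2.1]{KZ}. It is homogeneous of degree two.

\begin{lemma}\label{LemPsi}
\begin{enumerate}
\item[(i)] For every $u:X\to(0,\infty)$ with pressure $v$,
\[
Lv+\frac{\Psi(v)}{(m-1)v}=\frac{Lu^m}{u}.
\]
\item[(ii)] We have $\psi\ge0$, and $\psi(a,b)\ge\frac12(b-a)^2$ whenever $(2-m)(b-a)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a=v(x)$ and $b=v(y)$ we have $\frac{b^p-a^p}{pa^{p-1}}=\frac{u^m(y)-u^m(x)}{u(x)}$. Now sum against $k(x,y)$.

(ii) Taylor's formula for $b\mapsto b^p$ gives $\psi(a,b)=\frac12(\xi/a)^{p-2}(b-a)^2$ for some $\xi$ between $a$ and $b$, and $p-2$ has the sign of $2-m$.
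\end{proof}

For a positive solution of \eqref{PME} we have $\partial_tv=(m-1)v\,Lu^m/u$, so (i) is the pressure equation
\begin{equation}\label{pressure}
\partial_tv=(m-1)vLv+\Psi(v).
\end{equation}

\section{The $CD$-condition}

Let $\alpha\in[0,1]$. For $u:X\to(0,\infty)$ with pressure $v$, and with the abbreviation $r=u(y)/u(x)$, set
\begin{align*}
G&=Lv+\alpha\,\frac{\Psi(v)}{(m-1)v},\\
\mathcal D_{m,\alpha}(u)(x)&=\sum_{y\in X}k(x,y)\Big[(1-\alpha+\alpha r)\,m\,u^{m-2}(y)Lu^m(y)\\
&\hspace{8em}-(m-\alpha+\alpha r^m)\,u^{m-2}(x)Lu^m(x)\Big].
\end{align*}

\begin{definition}[{\cite[Definition 4.6]{KZ}}]
Let $d>0$. The condition $CD_{m,\alpha}(0,d)$ holds if
\[
\mathcal D_{m,\alpha}(u)(x)\ge\frac1d\,G(x)^2
\]
for all $u:X\to(0,\infty)$ and $x\in X$ such that $G(x)<0$ and $G(x)\le G(y)$ for all edges $(x,y)$. For $\alpha=0$ it is denoted by $CD_m(0,d)$.
\end{definition}

\begin{lemma}\label{LemG}
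Along a positive solution of \eqref{PME}, $\partial_tG=\mathcal D_{m,\alpha}(u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemPsi}(i), $G=(1-\alpha)Lv+\alpha Lu^m/u$, that is,
\[
G(x)=\sum_{y\in X}k(x,y)\Big[(1-\alpha)\,p\,\big(u^{m-1}(y)-u^{m-1}(x)\big)+\alpha\Big(\frac{u^m(y)}{u(x)}-u^{m-1}(x)\Big)\Big].
\]
The derivative of the bracket with respect to $u(y)$ is $(1-\alpha+\alpha r)\,m\,u^{m-2}(y)$, and with respect to $u(x)$ it is $-(m-\alpha+\alpha r^m)\,u^{m-2}(x)$. The chain rule and \eqref{PME} give the claim.
\end{proof}

The same formula for $G$ shortens the remaining theorem of \cite{KZ}, which verifies $CD_{m,1}(0,\frac1{m-1})$ on $\Z$ \cite[Theorem 4.8]{KZ}. The next statement contains it and is not needed later. It is the $CD$ form of the B\'enilan-Crandall estimate $\partial_tu\ge-u/((m-1)t)$, see \cite{BC}.

\begin{proposition}
Every operator $L$ as above satisfies $CD_{m,1}\big(0,\frac1{m-1}\big)$.
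\end{proposition}

\begin{proof}
For $\alpha=1$ we have $Lu^m=uG$. If $G(y)\ge G(x)$ for all edges $(x,y)$, then
\begin{align*}
\mathcal D_{m,1}(u)(x)&=u^{m-1}(x)\sum_{y}k(x,y)\big[m\,r^mG(y)-(m-1+r^m)G(x)\big]\\
&\ge(m-1)G(x)\,u^{m-1}(x)\sum_yk(x,y)(r^m-1)=(m-1)G(x)^2.\qedhere
\end{align*}
\end{proof}

\section{Aronson-B\'enilan estimate}

Both main theorems rest on the following observation.

\begin{lemma}\label{LemRiccati}
Let $J=[s_1,s_2]$, let $c:J\to(0,\infty)$ be continuous, and let $h:J\to(0,\infty)$ be Lipschitz and monotone with $|h'|\ge ch^2$ almost everywhere. Then $\min_Jh\le\big(\int_Jc\,dt\big)^{-1}$.
\end{lemma}

\begin{proof}
We have $\displaystyle\int_Jc\,dt\le\int_J\frac{|h'|}{h^2}\,dt=\Big|\frac1{h(s_1)}-\frac1{h(s_2)}\Big|\le\frac1{\min_Jh}$.
\end{proof}

\begin{theorem}\label{ThmAB}
Let $X$ be finite and let $CD_{m,\alpha}(0,d)$ hold for some $\alpha\in[0,1]$ and $d>0$. Then the pressure of every positive solution of \eqref{PME} satisfies, on $(0,\infty)\times X$,
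\begin{equation}\label{AB}
-\Big(Lv+\alpha\frac{\Psi(v)}{(m-1)v}\Big)=\frac{(1-\alpha)\Psi(v)-\partial_tv}{(m-1)v}\le\frac dt .
\end{equation}
In particular, $CD_m(0,d)$ implies $-Lv\le d/t$.
\end{theorem}

\begin{proof}
The equality is \eqref{pressure}. The function $M(t)=\max\{0,\max_x(-G(t,x))\}$ is locally Lipschitz, being a maximum of finitely many $C^1$ functions. Let $t$ be a point where it is differentiable. If $M(t)=0$, then $M'(t)=0$. If $M(t)=-G(t,x)>0$, then the nonnegative function $M+G(\cdot,x)$ vanishes at $t$, so Lemma \ref{LemG} and the $CD$-condition give
\[
M'(t)=-\partial_tG(t,x)\le-\frac1dM(t)^2 .
\]
Hence $M$ is nonincreasing. Whenever $M(t)>0$, Lemma \ref{LemRiccati} on $[s,t]$ now yields $M(t)\le d/(t-s)$ for $0<s<t$. Let $s\to0$.
\end{proof}

\section{Harnack inequality}

In the next theorem $X$ may be infinite, and $v$ need not come from a solution of \eqref{PME}.

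\begin{theorem}\label{ThmHarnack}
Let $k$ be symmetric, $\lambda\in[0,1)$ and $\mu>0$. Let $v:(0,\infty)\times X\to(0,\infty)$ be $C^1$ in time with
\begin{equation}\label{DH}
\partial_tv\ge(1-\lambda)\Psi(v)-\frac\mu t\,v .
\end{equation}
Let $0<t_1<t_2$, let $x_1=y_0,y_1,\dots,y_N=x_2$ be a path of $N\ge1$ edges, and put $\tau_j=t_1+\frac jN(t_2-t_1)$. Then
\begin{equation}\label{H1}
t_1^\mu v(t_1,x_1)\le t_2^\mu v(t_2,x_2)+\frac{2N^2}{(1-\lambda)(\mu+1)(t_2-t_1)^2}\sum_{j=1}^N\frac{\tau_j^{\mu+1}-\tau_{j-1}^{\mu+1}}{k(y_{j-1},y_j)} .
\end{equation}
If the graph is connected and all edge weights are at least $k_{\min}>0$, then for all $x_1,x_2\in X$
\begin{equation}\label{H2}
t_1^\mu v(t_1,x_1)\le t_2^\mu v(t_2,x_2)+\frac{2\dist(x_1,x_2)^2\,\big(t_2^{\mu+1}-t_1^{\mu+1}\big)}{(1-\lambda)(\mu+1)\,k_{\min}\,(t_2-t_1)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Put $w=t^\mu v$. By the homogeneity of $\Psi$, \eqref{DH} reads
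\begin{equation}\label{w}
\partial_tw\ge(1-\lambda)\,t^{-\mu}\,\Psi(w).
\end{equation}
Since $\psi\ge0$, the function $w$ is nondecreasing in time. This settles \eqref{H2} for $x_1=x_2$. We claim that for every edge $(x,y)$ and $0<s_1<s_2$,
\begin{equation}\label{edge}
w(s_1,x)-w(s_2,y)\le\frac{2}{(1-\lambda)\,k(x,y)}\Big(\int_{s_1}^{s_2}t^{-\mu}\,dt\Big)^{-1}.
\end{equation}

Write $f=w(\cdot,x)$, $g=w(\cdot,y)$ and $c(t)=\frac12(1-\lambda)k(x,y)t^{-\mu}$. We may assume $f(s_1)>g(s_2)$, so that $g\le g(s_2)<f(s_1)\le f$ on $[s_1,s_2]$. On this interval define
\[
h(t)=\begin{cases}f(s_1)-g(t)&\text{if }m\le2,\\ f(t)-g(s_2)&\text{if }m>2.\end{cases}
\]
Then $h$ is monotone, $0<h\le f-g$ and $\min h=f(s_1)-g(s_2)$. Keeping in \eqref{w} only the summand that belongs to our edge, we get $|h'|=g'\ge2c\,\psi(g,f)$ in the first case and $|h'|=f'\ge2c\,\psi(f,g)$ in the second. In either case Lemma \ref{LemPsi}(ii) gives
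\[
|h'|\ge c\,(f-g)^2\ge c\,h^2,
\]
and \eqref{edge} follows from Lemma \ref{LemRiccati}.

By the Cauchy-Schwarz inequality,
\[
\Big(\int_{s_1}^{s_2}t^{-\mu}\,dt\Big)^{-1}\le\frac1{(s_2-s_1)^2}\int_{s_1}^{s_2}t^\mu\,dt=\frac{s_2^{\mu+1}-s_1^{\mu+1}}{(\mu+1)(s_2-s_1)^2}.
\]
Summing \eqref{edge} over the edges $(y_{j-1},y_j)$ and the intervals $[\tau_{j-1},\tau_j]$ therefore gives \eqref{H1}. For \eqref{H2}, take a shortest path and telescope.
\end{proof}

\begin{corollary}\label{Cor}
Let $X$ be finite, $k$ symmetric, and let $CD_{m,\alpha}(0,d)$ hold with $\alpha<1$. Then the conclusions of Theorem \ref{ThmHarnack} hold for the pressure of every positive solution of \eqref{PME}, with $\lambda=\alpha$ and $\mu=(m-1)d$.
\end{corollary}

\begin{proof}
With these parameters, \eqref{AB} is \eqref{DH}.
\end{proof}

\begin{remark}
Omitting the Cauchy-Schwarz step gives a stronger inequality. Let $\ell=\sum_{j}k(y_{j-1},y_j)^{-1/2}$, and choose the times $\tau_j$ instead so that $\int_{\tau_{j-1}}^{\tau_j}t^{-\mu}\,dt$ is proportional to $k(y_{j-1},y_j)^{-1/2}$. Summing \eqref{edge} then yields
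\begin{equation}\label{H3}
t_1^\mu v(t_1,x_1)\le t_2^\mu v(t_2,x_2)+\frac{2\,\ell^2}{(1-\lambda)\int_{t_1}^{t_2}t^{-\mu}\,dt}.
\end{equation}
Up to the numerical constant, this is the form of the Euclidean inequality in \cite{AUB}. For $\mu>1$ and fixed $t_1$, the last term of \eqref{H3} stays bounded as $t_2\to\infty$, whereas the last term of \eqref{H2} grows like $t_2^{\mu-1}$.
\end{remark}

\begin{example}
Unweighted complete graphs satisfy $CD_m\big(0,\frac m{(m-1)^2}\big)$ by \cite[Example 3.5]{KZ}. So \eqref{H3} holds with $\lambda=0$, $\mu=\frac m{m-1}$ and $\ell=1$. For the pressure of any positive solution it reads
\[
t_1^{\frac m{m-1}}v(t_1,x_1)\le t_2^{\frac m{m-1}}v(t_2,x_2)+\frac{2}{(m-1)\big(t_1^{-1/(m-1)}-t_2^{-1/(m-1)}\big)} .
\]
\end{example}

\end{document}
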